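\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Pdiv}{\mathbb{P}\Div}
\allowdisplaybreaks

\begin{document}

\title[Energy conserving solutions to stochastic Euler equations]{On existence and non-uniqueness of global energy conserving solutions to stochastic Euler equations}
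\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible Euler equations on $\T^d$, $d\ge2$, with a Lipschitz and weakly continuous Hilbert--Schmidt noise coefficient. This includes every additive noise of trace class. We prove that every $L^2$ initial datum has a global, probabilistically strong, analytically weak solution which satisfies the pathwise energy equality at all times but at most one. Such solutions approximate every dissipative measure-valued solution with the same datum. For each datum, either pathwise uniqueness holds or these solutions have uncountably many laws. The second case occurs for a dense set of data, with $L^2$-continuous paths and no exceptional time. In three dimensions we also obtain existence and non-uniqueness of strong Markov selections consisting of analytically weak solutions.
\end{abstract}

\maketitle
\tableofcontents

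\section{Introduction}

Convex integration has reshaped the Cauchy problem for ideal fluids. De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} showed that weak solutions to the Euler equations need not be unique even if they conserve or dissipate energy. Sz\'ekelyhidi and Wiedemann \cite{SW} showed that this happens for an $L^2$-dense set of data. Existence for arbitrary data was settled only very recently: Demmel and Wiedemann \cite{DW} constructed, for every $L^2$ datum, a weak solution whose energy never exceeds the initial one and equals it at almost every time. Armegioiu \cite{Arm} then proved that admissible weak solutions approximate every subsolution with the same datum, and that uniqueness is equivalent to the absence of energy loss.

For randomly forced fluids, smooth solutions exist locally in time \cite{GHV}, and the global theory is split in two. Compactness methods treat all finite energy data and retain the energy inequality, but they produce measure-valued solutions. These are martingale solutions in the works of Breit and Moyo \cite{BM} and Hofmanov\'a, Zhu and Zhu \cite{HZZ}. For additive and transport noise, Gess and Lasarzik \cite{GL} obtained probabilistically strong ones.

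Convex integration produces analytically weak solutions, but has so far given little control of the energy. Building on \cite{BFH}, the authors of \cite{HZZ} consider an additive noise with values in $H^{5/2+\sigma}$. They find a datum with infinitely many weak solutions that satisfy the energy inequality up to a stopping time. Continuing these as measure-valued solutions, they deduce non-uniqueness in law \cite[Theorem 5.1]{HZZ} and non-uniqueness of measure-valued strong Markov selections. H\"older continuous solutions were later constructed by L\"u, L\"u and Zhu \cite{LLZ} and, with a local energy inequality, by Pappalettera and Triggiano \cite{PT}; see \cite{CZ} for dissipation in expectation. In \cite{LLZ,PT} the noise is again additive, and the pathwise energy inequality holds up to a stopping time, for data produced by the construction.

\medskip

The aim of this paper is to join the two theories. We consider
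\begin{equation}\label{euler}
\dif u+\Div(u\otimes u)\,\dif t+\nabla P\,\dif t=G(u)\,\dif B,\qquad \Div u=0,\qquad u(0)=u_0,
\end{equation}
on $\T^d$, $d\ge 2$, where $B$ is a cylindrical Wiener process. On $G$ we impose only the hypotheses under which \cite{HZZ} proves existence and weak--strong uniqueness of measure-valued solutions, see Section~\ref{s:noise}. Thus $G$ may be nonlinear and needs no spatial regularity. We call a global analytically weak solution \emph{conservative} if almost surely
\begin{equation}\label{energy}
\|u(t)\|^2=\|u_0\|^2+2\int_0^t\langle u,G(u)\,\dif B\rangle+\int_0^t\|G(u)\|^2\,\dif s
\end{equation}
for all $t\ge0$ with at most one exception, at which ``$\le$'' holds. Our results are the following.

\begin{enumerate}
\item[(i)] \textbf{Existence:} Every $u_0\in L^2_\sigma$ has a probabilistically strong conservative solution. It also has a probabilistically strong, analytically weak solution satisfying the energy inequality between any two times. See Theorem~\ref{t:main}(a),(b).
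\item[(ii)] \textbf{Approximation:} Every dissipative measure-valued solution without an initial energy jump is a limit of conservative solutions with the same datum, on the same stochastic basis. See Theorem~\ref{t:approx}.
\item[(iii)] \textbf{Dichotomy:} For each $u_0$, either pathwise uniqueness holds among all dissipative solutions, or the probabilistically strong conservative solutions have uncountably many laws. See Theorem~\ref{t:main}(c).
\item[(iv)] \textbf{Non-uniqueness in law:} For a dense set of $u_0$ the second alternative holds on every interval $[0,T]$. It does so among global solutions with $L^2$-continuous paths that satisfy \eqref{energy} at all times. See Theorem~\ref{t:main}(d).
\item[(v)] \textbf{Strong Markov solutions:} For $d=3$ there are strong Markov selections made of analytically weak solutions which satisfy the energy equality at almost every time. They are not unique. See Theorem~\ref{t:markov}.
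\end{enumerate}

For $G=0$, the first part of (i) and the points (ii)--(iv) are essentially contained in \cite{DW,Arm,SW}. The second part of (i), which is not reached in \cite[Section 1.4]{DW}, and the point (v) are to our knowledge new also in that case.

The deterministic mechanism behind (i) is due to \cite{DW}. Once a subsolution has lost kinetic energy, one restarts it and forms a convex combination of the old and the new trajectory. This leaves a margin in the energy inequality, which makes room for oscillations. Noise creates three obstacles. Convex combinations do not have the noise coefficient $G(u)$. Neither do weak limits on a fixed probability space, so that even measure-valued strong solutions are not available for nonlinear $G$. Finally, the margin contains a martingale, and yet it must stay nonnegative forever with probability one.

Our main tool, Lemma~\ref{l:shadow}, deals with all three. The weight of the convex combination is itself an It\^o process. The restarted component takes up the whole error in the noise, and the martingale part of the weight is chosen so that the margin cannot reach zero. All other errors need only be small in probability: if one of them becomes large, we stop while some margin is left and restart. For this reason no pathwise bound on stochastic integrals, and hence no regularity of the noise, is required. The resulting estimates are uniform over all solutions. This lets us design one weakly continuous functional whose minimizers are weak solutions for every datum, and Krylov's selection \cite{Kr} then gives (v).

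We mention what is not proved. Our solutions have no regularity beyond $L^2$, and the Markov selections keep the enlarged state space of \cite{HZZ}. We also do not remove the exceptional time in \eqref{energy} for all data. By weak--strong uniqueness, doing so would require showing that no classical solution loses energy in the weak limit at its blow-up time.

\section{Notations}

\subsection{Function spaces}
Let $\T^d=\mathbb R^d/\Z^d$ and let $H=L^2_\sigma$ be the space of divergence-free $L^2$ vector fields, with norm $\|\cdot\|$. The norm of $H^{-1}$ is $\|\cdot\|_{-1}$; it metrizes the weak topology on balls of $H$. We write $\mathbb P$ for the Leray projection, $\Pi_N$ for the projection onto the Fourier modes $|k|_\infty\le N$, and $J_N$ for convolution with the Fej\'er kernel of that degree. This kernel is a probability density, $J_N\Pi_N=J_N$, and $J_N\to\Id$ both strongly on $H$ and in the operator norm from $H$ to $H^{-1}$. For a vector field $f$ with mean zero put
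\[
\mathcal Rf=\nabla h+(\nabla h)^T-(\Div h)\Id,\qquad h=\Delta^{-1}f.
\]
Then $\mathcal Rf$ is symmetric, $\Div\mathcal Rf=f$ and $\|\mathcal Rf\|_{L^2}\le C\|f\|_{-1}$.

A symmetric matrix-valued measure $R$ is regarded as an element of $H^{-d}$, and we set $\cE(R)=\int_{\T^d}\dif\,\mathrm{tr}R$. Inequalities between such measures are meant in the sense of quadratic forms. By convexity and weak lower semicontinuity, the set
\[
\mathcal C=\{(x,R,z):\ x\in H,\ R\ge x\otimes x,\ \cE(R)\le z\}
\]
is convex and closed in $H^{-1}\times H^{-d}\times\mathbb R$. We often use that $\Pdiv(f\,\Id)=0$ for scalar $f$.

\subsection{Noise}\label{s:noise}
Let $U$ be a separable Hilbert space, with inner product $q\cdot q'$ and norm $|q|$. The Hilbert--Schmidt norm is also denoted by $\|\cdot\|$. Throughout the paper $G:H\to L_2(U,H)$ satisfies the following two conditions, labelled as in \cite{HZZ}.

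\smallskip
(G2) If $x_n\to x$ weakly in $H$, then $\|G(x_n)-G(x)\|\to0$.

(Glip) There is $L>0$ such that $\|G(x)-G(y)\|\le L\|x-y\|$ for all $x,y\in H$.
\smallskip

Every constant $G\in L_2(U,H)$ is allowed. By (G2) and the compactness of $G(x)^*$, the maps $x\mapsto G(x)$ and $x\mapsto G(x)^*x$ are uniformly continuous for $\|\cdot\|_{-1}$ on each ball of $H$. Moreover $G$ maps closed balls to compact sets, so that
\begin{equation}\label{compact}
\sup_{\|x\|\le K}\|(J_N-\Id)G(x)\|\to0\qquad\text{as }N\to\infty .
\end{equation}

\subsection{Processes}
A stochastic basis $(\Omega,\cF,(\cF_t),\bP,B)$ consists of a filtered probability space satisfying the usual conditions and a cylindrical $(\cF_t)$-Wiener process on $U$. A solution is \emph{probabilistically strong} if it is adapted to the normal filtration $(\cF^B_t)$ of $B$. Constants may depend on $d$ and $G$, but never on the basis. We say that a property holds \emph{on $\Omega_0$ up to probability $\eps$} if the part of the event $\Omega_0$ where it fails has probability at most $\eps$.

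A \emph{velocity} is an adapted process with weakly continuous paths in $H$. A \emph{stress} is a progressively measurable $H^{-d}$-valued process whose values are symmetric matrix-valued measures, with total variation locally integrable in time. For velocities $u,v$ we put
\begin{gather*}
M[u]=\int_0^\cdot G(u)\,\dif B,\qquad Z[u]=2\int_0^\cdot\langle u,G(u)\,\dif B\rangle+\int_0^\cdot\|G(u)\|^2\,\dif s,\\
\dist(u,v)=\sum_{n\ge1}2^{-n}\,\E\Big[1\wedge\sup_{t\le n}\|u(t)-v(t)\|_{-1}\Big].
\end{gather*}
Suppose that $\|u\|^2\le z_0+Z[u]$ up to a stopping time $\rho$, with $z_0$ being $\cF_0$-measurable. Then the Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{apriori}
\E\Big[\sup_{t\le T\wedge\rho}(z_0+Z[u](t))^r\,\Big|\,\cF_0\Big]\le C_{r,T}(1+z_0^r),\qquad r\ge2 .
\end{equation}
By stopping and Doob's inequality, every progressively measurable integrand $f$ satisfies
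\begin{equation}\label{doob}
\bP\Big(\sup_{t\le T}\Big\|\int_0^tf\,\dif B\Big\|>\eps,\ \int_0^T\|f\|^2\,\dif t\le\delta\Big)\le\frac{\delta}{\eps^2}.
\end{equation}
Together with the uniform continuity noted above, this yields the next statement.

\begin{lemma}\label{l:cont}
For all $T,K,\eps>0$ there is $\delta>0$ with the following property. Let $u,v$ be velocities and $\rho\le T$ a stopping time. On the event that $\|u\|+\|v\|\le K$ and $\|u-v\|_{-1}\le\delta$ on $[0,\rho]$, we have up to probability $\eps$
\[
\|M[u]-M[v]\|+|Z[u]-Z[v]|\le\eps\quad\text{on }[0,\rho].
\]
\end{lemma}

\section{Class of dissipative solutions}

\subsection{Dissipative solutions on a given basis}
We use the solution concept of \cite[Section 3]{HZZ}, written for processes instead of laws. \emph{Data} are $\cF_0$-measurable pairs $(u_0,z_0)$ in $H\times\mathbb R$ with $\|u_0\|^2\le z_0$. If only $u_0$ is mentioned, then $z_0=\|u_0\|^2$.

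\begin{definition}
A velocity $u$ is a dissipative solution with data $(u_0,z_0)$ if there is a stress $R$ such that, with $z_u=z_0+Z[u]$, almost surely
\begin{equation}\label{diss}
u=u_0-\int_0^\cdot\Pdiv R\,\dif s+M[u],\qquad (u,R,z_u)(t)\in\mathcal C\ \text{ for a.e. }t .
\end{equation}
We call $g_u=z_u-\|u\|^2$ the gap and $z_u-\cE(R)$ the margin. The solution is strict if almost surely the margin has a positive essential infimum on every bounded interval.
\end{definition}

Solutions up to a stopping time are defined in the same way. The gap is upper semicontinuous in time and dominates the margin a.e. Hence $g_u\ge0$ at all times, and $g_u>0$ at all times if $u$ is strict. For $\eps>0$ the stopping time $\inf\{t:g_u(t)\ge\eps\}$ is attained when it is finite. If $g_u=0$ for a.e.\ $t$, then $R=u\otimes u$ a.e., that is, $u$ is an \emph{analytically weak solution} to \eqref{euler}. If $g_u=0$ for all $t$, then $u$ is moreover continuous in $H$.

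Let $\sigma$ be a stopping time and let $\Omega_1\in\cF_\sigma$, $\Omega_1\subset\{\sigma<\infty\}$, have positive probability. Then $\bP(\cdot\,|\,\Omega_1)$, $(\cF_{\sigma+t})$ and $B(\sigma+\cdot)-B(\sigma)$ form a stochastic basis. On it, $u(\sigma+\cdot)$ is a dissipative solution with data $(u,z_u)(\sigma)$. Replacing it by any other solution with these data gives again a dissipative solution on the original basis. We refer to this as \emph{restarting at $\sigma$ on $\Omega_1$}.

\begin{lemma}\label{l:closed}
Let $u_n$ be velocities forming a Cauchy sequence for $\dist$. Suppose that $(u_n,R_n,z_n)\in\mathcal C$ a.e., where the $R_n$ are stresses and the $z_n$ are adapted and bounded in $L^2(\Omega;C([0,T]))$ for every $T$. Suppose also that
\[
u_n-u_0+\int_0^\cdot\Pdiv R_n\,\dif s-M[u_n]\to0,\qquad z_n-z_0-Z[u_n]\to0
\]
locally uniformly in time, in probability. Then $u_n$ converges to a dissipative solution with data $(u_0,z_0)$. In particular, for bounded $z_0$ the dissipative solutions with given data form a complete metric space.
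\end{lemma}

\begin{proof}
The limit $u$ is continuous in $H^{-1}$ and, by Fatou's lemma, locally bounded in $H$. So it is a velocity. By Lemma~\ref{l:cont}, along a subsequence $(u_n,M[u_n],z_n)\to(u,M[u],z_u)$ locally uniformly, almost surely. The $R_n$ are bounded in $L^2(\Omega\times(0,T);H^{-d})$ for every $T$. By Mazur's lemma, suitable convex combinations of $R_n,R_{n+1},\dots$ converge in these spaces and a.e.\ to a stress $R$. Since $\mathcal C$ is closed and convex, \eqref{diss} follows. The last assertion uses \eqref{apriori}.
\end{proof}

\subsection{Approximate solutions}
A positive gap allows us to turn approximate solutions into exact ones without changing the basis.

\begin{lemma}\label{l:exact}
Consider data with $\|u_0\|^2<z_0$ almost surely.

\emph{(a)} There is a strict solution with these data.

\emph{(b)} For all $T,K,\mu,\eps>0$ there is $\delta>0$, independent of the data, with the following property. Let $\rho\le T$ be a stopping time. Let $\bar u$ be a velocity and $\bar R\ge\bar u\otimes\bar u$ a stress on $[0,\rho]$ such that
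\[
e=\bar u-u_0+\int_0^\cdot\Pdiv\bar R\,\dif s-M[\bar u]
\]
is continuous in $H$. Let $\Omega_0$ be the event that $\rho=T$ and that a.e.\ on $[0,T]$
\[
\|\bar u\|\le K,\qquad\|e\|\le\delta,\qquad\cE(\bar R)\le z_0+Z[\bar u]-2\mu .
\]
Then there is a strict solution $u$ with data $(u_0,z_0)$ such that on $\Omega_0$, up to probability $\eps$,
\begin{equation}\label{exact}
\|u-\bar u\|+|Z[u]-Z[\bar u]|\le\eps\quad\text{and the margin of $u$ is at least $\mu$ on }[0,T].
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A local version of (b).} On $[0,\rho]$ solve the Lipschitz equation
\[
y=\int_0^\cdot\big(G(\bar u-e+y)-G(\bar u)\big)\,\dif B
\]
in $H$. By Gronwall's lemma, $\E\sup\|y\|^2\le C_T\delta^2$, the supremum being taken until $\|e\|$ first exceeds $\delta$. Put
\[
u=\bar u-e+y,\qquad R=\bar R+|u\otimes u-\bar u\otimes\bar u|\,\Id .
\]
The equation in \eqref{diss} holds on $[0,\rho]$, we have $R\ge u\otimes u$, and
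$\cE(R)\le\cE(\bar R)+d\|u-\bar u\|(\|u\|+\|\bar u\|)$. Define
\[
\rho'=\rho\wedge\inf\Big\{t:\int_0^t1_{\{\cE(R)>z_u-\mu\}}\,\dif s>0\Big\}.
\]
Then $u$ is a dissipative solution on $[0,\rho']$ with margin at least $\mu$. Moreover $g_u(\rho')>0$ almost surely: this is the assumption on the data if $\rho'=0$, and follows from upper semicontinuity otherwise. For small $\delta$, Lemma~\ref{l:cont} shows that on $\Omega_0$, up to probability $\eps$, we have $\rho'=T$ and \eqref{exact}.

\emph{Step 2: Proof of (a).} The Galerkin system
\[
\dif V=-\Pi_N\Pdiv(V\otimes V)\,\dif t+\Pi_NG(V)\,\dif B,\qquad V(0)=\Pi_Nu_0,
\]
has a global solution, with $\|V\|^2\le\|u_0\|^2+Z[V]$. By \eqref{apriori}, $\sup_{[0,1]}\|V\|$ is bounded in probability, uniformly in $N$. Take $\rho=T=1$, $\bar u=J_NV$ and $\bar R=J_N(V\otimes V)$. Then $\bar R\ge\bar u\otimes\bar u$ by Jensen's inequality, $\cE(\bar R)=\|V\|^2$, and
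\[
e=(J_N-\Id)(u_0+M[V])+M[V]-M[\bar u].
\]
By \eqref{compact}, \eqref{doob} and Lemma~\ref{l:cont}, both $e$ and $Z[V]-Z[\bar u]$ tend to zero uniformly on $[0,1]$ in probability. Choose $\mu$ with $\bP(z_0-\|u_0\|^2\ge3\mu)\ge1-\eps$. Then $\bP(\Omega_0)\ge1-2\eps$ if first $K$ and then $N$ is large.

Step 1 now gives a solution on $[0,\rho']$ with margin at least $\mu$, with $g_u(\rho')>0$, and with $\bP(\rho'=1)\ge1-3\eps$. We restart at $\rho'$ and repeat, using $\eps=2^{-n}$ for the $n$-th piece. By the Borel--Cantelli lemma all but finitely many pieces have length one. Their concatenation is a global strict solution.

\emph{Step 3: Proof of (b).} Continue the solution of Step 1 beyond $\rho'$ by means of (a).
\end{proof}

\section{Stability and existence}

In this section we remove the assumption of a positive initial gap.

\begin{theorem}\label{t:strong}
\emph{(a)} On every stochastic basis and for all data there is a dissipative solution.

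\emph{(b)} Let $u_0\in H$. Suppose that on some basis there are two different dissipative solutions starting from $u_0$, or one whose gap does not vanish identically. Then there is a probabilistically strong dissipative solution starting from $u_0$ whose gap does not vanish identically.
\end{theorem}

\subsection{Relaxed solutions}
Weak limits and averages of dissipative solutions have the wrong noise coefficient. We shall see that the error is controlled by the gap, in the following sense.

\begin{definition}
A relaxed solution consists of a velocity $a$, a stress $R$, a continuous adapted process $\zeta$, and progressively measurable processes $\Gamma,q,p,\kappa$ with values in $L_2(U,H)$, $U$, $\mathbb R$ and $\{0,1\}$, respectively, such that $(a,R,\zeta)\in\mathcal C$ a.e.,
\begin{equation}\label{rel1}
\dif a=-\Pdiv R\,\dif t+\Gamma\,\dif B,\qquad
\dif\zeta=(2\Gamma^*a+q)\cdot\dif B+(\|\Gamma\|^2+p)\,\dif t,
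\end{equation}
and the gap $g=\zeta-\|a\|^2$ satisfies a.e.
\begin{equation}\label{rel2}
\|\Gamma-G(a)\|^2\le L^2\kappa g,\qquad|p|\le L^2\kappa g,\qquad|q|\le2L\kappa g .
\end{equation}
\end{definition}

Dissipative solutions are the relaxed solutions with $\kappa=0$. The next lemma creates a margin and at the same time corrects the noise. It is important that $\delta$ does not depend on $\gamma$.

\begin{lemma}\label{l:shadow}
For all $T,K>0$ and $\eps\in(0,1)$ there is $\delta>0$, and for every $\gamma>0$ there is $\mu=\mu(T,K,\eps,\gamma)>0$, with the following property. Suppose that a relaxed solution satisfies
\[
\zeta(0)\le K,\qquad g(0)\ge\gamma,\qquad\E\int_0^T\kappa\,\dif t\le\delta .
\]
Then there is a strict dissipative solution $u$ with data $(a(0),\zeta(0))$ such that, with probability at least $1-\eps$, on $[0,T]$ we have $\|u-a\|\le\eps$, $g_u\ge(1-\eps)g$, and the margin of $u$ is at least $\mu$.
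\end{lemma}

\begin{proof}
\emph{Step 1: A convex combination with a random weight.} Let $0<\theta_0<\bar\theta\le1/2$, $\eta\in(0,1)$ and $N\in\mathbb N$, to be chosen below. The unknowns are $Y\in\Pi_NH$ and two scalars $\theta,\hat z$. We abbreviate
\begin{gather*}
V=Y/\theta,\qquad D=V-a,\qquad\hat u=(1-\theta)a+\theta V,\qquad\Xi=G(\hat u)-\Gamma,\\
S=g+\|D\|^2,\qquad m=\hat z-(1-\theta)\zeta-\theta\|V\|^2,\\
\beta=\frac{(1-\theta)(2\Xi^*D+q)}{S+m},\qquad b=34L^2\frac{(\theta+\kappa)^2}{\theta},
\end{gather*}
and consider the finite-dimensional system
\begin{align*}
\dif\theta&=b\,\dif t+\beta\cdot\dif B,&\theta(0)&=\theta_0,\\
\dif Y&=\Pi_N\big[-\theta\,\Pdiv(V\otimes V)\,\dif t+a\,\dif\theta+\Gamma\beta\,\dif t+(\theta\Gamma+\Xi)\,\dif B\big],&Y(0)&=\theta_0\Pi_Na(0),\\
\hat z&=\zeta(0)+Z[\hat u].
\end{align*}
The process $m$ will be the margin, up to small errors, and $m(0)\ge\theta_0\gamma$. The coefficients are progressively measurable. While $\theta$ and $m$ stay away from zero, they are locally bounded and locally Lipschitz in the unknowns, with constants controlled by the continuous process $\zeta$. So there is a unique solution up to
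\[
\rho=T\wedge\inf\{t:\ \theta\ge\bar\theta\ \text{ or }\ \theta\le\eta\theta_0\ \text{ or }\ m\le\eta\theta_0\gamma\},
\]
unless it explodes earlier. By convexity,
\begin{equation}\label{convex}
\|\hat u\|^2\le(1-\theta)\|a\|^2+\theta\|V\|^2=\hat z-m-(1-\theta)g\le\hat z .
\end{equation}
Hence \eqref{apriori} applies to $\hat z$ and excludes explosion. It also gives $K'=K'(T,K,\eps)$ with $\bP(\sup_{[0,\rho]}\hat z>K')\le\eps/4$.

\emph{Step 2: The margin.} Write $D\otimes\beta$ for the operator $l\mapsto(\beta\cdot l)D$. Since $\langle V,\Div(V\otimes V)\rangle=0$ and $2\langle V,a\rangle-\|V\|^2=\|a\|^2-\|D\|^2$, It\^o's formula gives
\begin{align*}
\dif\hat z&=2\langle\hat u,(\Gamma+\Xi)\,\dif B\rangle+\|\Gamma+\Xi\|^2\dif t,\\
\dif\big((1-\theta)\zeta\big)&=(1-\theta)\,\dif\zeta-\zeta\,\dif\theta-\big(2\langle a,\Gamma\beta\rangle+q\cdot\beta\big)\dif t,\\
\dif\big(\|Y\|^2/\theta\big)&=(\|a\|^2-\|D\|^2)\,\dif\theta+2\langle V,\Gamma\beta\rangle\dif t+2\langle V,(\theta\Gamma+\Xi)\,\dif B\rangle\\
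&\qquad+\theta^{-1}\|\Pi_N(\theta\Gamma+\Xi-D\otimes\beta)\|^2\dif t .
\end{align*}
We subtract the last two identities from the first, drop $\Pi_N$, and expand
\[
\theta^{-1}\|\theta\Gamma+\Xi-D\otimes\beta\|^2=\theta\|\Gamma\|^2+2\langle\Gamma,\Xi\rangle-2\langle D,\Gamma\beta\rangle+\theta^{-1}\|\Xi-D\otimes\beta\|^2 .
\]
All terms in which $\Gamma$ appears explicitly cancel. What remains is
\begin{equation}\label{dm}
\dif m\ge S\,\dif\theta-(1-\theta)(2\Xi^*D+q)\cdot\dif B+\big[\|\Xi\|^2-(1-\theta)p+q\cdot\beta-\theta^{-1}\|\Xi-D\otimes\beta\|^2\big]\dif t,
\end{equation}
in the sense that the difference is a nonnegative drift. By (Glip) and \eqref{rel2},
\[
\|\Xi\|\le L(\theta+\kappa)\sqrt S,\qquad|\beta|\le4L(\theta+\kappa),\qquad\|\Xi-D\otimes\beta\|\le5L(\theta+\kappa)\sqrt S .
\]
So the bracket in \eqref{dm} is at least $-(1+8+25)L^2S(\theta+\kappa)^2/\theta=-Sb$. The martingale part of \eqref{dm} is $(S\beta-(S+m)\beta)\cdot\dif B$. Therefore
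\begin{equation}\label{dm2}
\dif m\ge-m\,\beta\cdot\dif B .
\end{equation}

\emph{Step 3: Choice of the parameters.} We have $|\beta|\le8L$, $|\beta|^2\le\theta b$ and $2\theta b+|\beta|^2\le168L^2(\theta^2+\kappa)$. Apply It\^o's formula to $1/m$, $1/\theta$ and $\theta^2$, and use \eqref{dm2} and Gronwall's lemma. This gives, with $C=C(L,T)$,
\[
\E\frac1{m(\rho)}\le\frac C{\theta_0\gamma},\qquad\E\frac1{\theta(\rho)}\le\frac1{\theta_0},\qquad\E\,\theta(\rho)^2\le C(\theta_0^2+\delta).
\]
Hence $\bP(\rho<T)\le C(\theta_0^2+\delta)\bar\theta^{-2}+(C+1)\eta$. Fix $\bar\theta\le\eps/2$ with $2\bar\theta K'\le\eps^2/4$. Then fix $\theta_0,\delta,\eta$ so that $\bP(\rho<T)\le\eps/4$, and put $\mu=\eta\theta_0\gamma/4$. Only $\mu$ depends on $\gamma$, and none of these choices depends on $N$.

\emph{Step 4: Removal of the Galerkin error.} On $[0,\rho]$ let
\[
\bar u=(1-\theta)a+\theta J_NV,\qquad\bar R=(1-\theta)R+\theta J_N(V\otimes V).
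\]
Then $\bar R\ge\bar u\otimes\bar u$. As $m\ge4\mu$ and $\theta\le1-\theta$, the definition of $m$ and \eqref{convex} give
\begin{equation}\label{bar}
\cE(\bar R)\le\hat z-4\mu,\qquad\|\bar u\|^2\le\hat z-4\mu-(1-\eps)g,\qquad\|\bar u-a\|^2\le2\theta\hat z .
\end{equation}
Since $\dif((1-\theta)a)=(1-\theta)\,\dif a-a\,\dif\theta-\Gamma\beta\,\dif t$, the error of Lemma~\ref{l:exact} equals
\[
e=(J_N-\Id)\Big(\theta_0a(0)+\int_0^\cdot\big[a\,\dif\theta+\Gamma\beta\,\dif t+(G(\hat u)-(1-\theta)\Gamma)\,\dif B\big]\Big)+M[\hat u]-M[\bar u].
\]
Now let $N\to\infty$. On $[0,\rho]$ the coefficients $b,\beta$ are bounded independently of $N$. The processes $a,\Gamma$ do not depend on $N$, so by dominated convergence
\[
\int_0^T\big(\|(J_N-\Id)a\|^2+\|(J_N-\Id)\Gamma\|^2\big)\dif t\to0\quad\text{a.s.}
\]
Also $\bar u-\hat u=(J_N-\Id)Y\to0$ in $H^{-1}$, uniformly on $[0,\rho]$ in probability. By \eqref{compact}, \eqref{doob} and Lemma~\ref{l:cont}, both $\|e\|$ and $Z[\bar u]-Z[\hat u]$ tend to zero in the same sense. We apply Lemma~\ref{l:exact}(b) with a tolerance that is small in terms of $\eps,\mu,K'$, and with $N$ large. The three assertions then follow from \eqref{bar}.
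\end{proof}

\begin{proposition}\label{p:relax}
Consider a relaxed solution with $\kappa=1$ and $\zeta\in L^2(\Omega;C([0,T]))$ for all $T$. Then there is a dissipative solution $u$ with data $(a(0),\zeta(0))$ on the same basis. If $g$ does not vanish identically, $u$ can be chosen so that $g_u$ does not either.
\end{proposition}

\begin{proof}
The stopping times $\sigma_n=\inf\{t:g(t)\ge1/n\}$ decrease to $\sigma_\infty=\inf\{t:g(t)>0\}$. Let $\mathcal Y_n$ be the set of processes which follow the given relaxed solution up to $\sigma_n$, and afterwards a dissipative solution with data $(a,\zeta)(\sigma_n)$. It is non-empty by Lemma~\ref{l:exact}(a). Each $v\in\mathcal Y_n$ is a relaxed solution with $\kappa=1_{[0,\sigma_n]}$, and we write $\zeta_v$ and $g_v$ for its energy variable and its gap.

We claim that for all $T>0$ and $\eps\in(0,1)$ there is $n_0(T,\eps)$ with the following property. If $n'>n\ge n_0$ and $v\in\mathcal Y_n$, then some $v'\in\mathcal Y_{n'}$ satisfies
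\begin{equation}\label{step}
\bP\big(\|v'-v\|\le\eps\text{ and }g_{v'}\ge(1-\eps)g_v\text{ on }[0,T]\big)\ge1-2\eps .
\end{equation}
Take $K$ with $\bP(\sup_{[0,T]}\zeta>K)\le\eps$, and take $\delta$ from Lemma~\ref{l:shadow}. By dominated convergence there is $n_0$ with
\[
\E\big[1_{\{\sigma_\infty\le T\}}\big(T\wedge(\sigma_{n_0}-\sigma_\infty)\big)\big]\le\eps\delta .
\]
Let $\Omega_1=\{\sigma_{n'}\le T,\ \zeta(\sigma_{n'})\le K\}$. If $\bP(\Omega_1)\ge\eps$, then under $\bP(\cdot\,|\,\Omega_1)$ the process $v(\sigma_{n'}+\cdot)$ satisfies the assumptions of Lemma~\ref{l:shadow} with $\gamma=1/n'$. That lemma then defines $v'$ after $\sigma_{n'}$ on $\Omega_1$. In all remaining cases we continue after $\sigma_{n'}$ by Lemma~\ref{l:exact}(a). This proves \eqref{step}.

Now take $T_j\uparrow\infty$, a summable sequence $\eps_j\in(0,1)$, and strictly increasing $n_j\ge n_0(T_j,\eps_j)$. The claim gives $v_j\in\mathcal Y_{n_j}$ which converge in $H$, locally uniformly and almost surely. The $\zeta_{v_j}$ are bounded in $L^2(\Omega;C([0,T]))$ by \eqref{apriori}. The two errors in Lemma~\ref{l:closed} are the processes
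\[
\int_0^\cdot(\Gamma-G(a))\,\dif B\qquad\text{and}\qquad\zeta-\zeta(0)-Z[a],
\]
stopped at $\sigma_{n_j}$. They tend to zero by \eqref{rel1} and \eqref{rel2}, because $g<1/n_j$ before $\sigma_{n_j}$. So the limit $u$ is a dissipative solution, and $g_{v_j}\to g_u$ locally uniformly in probability.

If $g$ does not vanish identically, there are $T_1,c>0$ with $\bP(\sigma_n\le T_1)\ge c$ for all large $n$. Take $2\sum_j\eps_j<c$ and $n_1$ large. By \eqref{step}, with positive probability $\sigma_{n_1}\le T_1$ and $g_u(\sigma_{n_1})\ge n_1^{-1}\prod_j(1-\eps_j)>0$.
\end{proof}

\subsection{Existence}
As in \cite{GL}, we pass to weak limits on the given probability space.

\begin{proof}[Proof of Theorem~\ref{t:strong}]
(a) After splitting $\Omega$ into countably many $\cF_0$-measurable sets, we may assume that $z_0$ is bounded. Lemma~\ref{l:exact}(a) gives solutions $(u_n,R_n)$ with data $(u_0,z_0+1/n)$. By \eqref{apriori}, all quantities below are bounded in $L^r(\Omega\times(0,T))$ for all finite $r,T$. Denote by a bar their weak limits along a common subsequence, and put
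\[
a=\overline{u_n},\quad R=\overline{R_n},\quad\zeta=\overline{z_{u_n}},\quad\Gamma=\overline{G(u_n)},\quad
q=2\overline{G(u_n)^*u_n}-2\Gamma^*a,\quad p=\overline{\|G(u_n)\|^2}-\|\Gamma\|^2\ge0 .
\]
Lebesgue and It\^o integration are bounded linear maps on square integrable progressively measurable processes. So \eqref{rel1} holds for suitable versions of $a$ and $\zeta$, and $\zeta\in L^2(\Omega;C([0,T]))$. Since $\mathcal C$ is closed and convex, $(a,R,\zeta)\in\mathcal C$ a.e. In particular $a$ is a velocity. Moreover,
\begin{gather*}
g=\overline{g_{u_n}}+\overline{\|u_n-a\|^2},\qquad q=2\,\overline{(G(u_n)-G(a))^*(u_n-a)},\\
p+\|\Gamma-G(a)\|^2=\overline{\|G(u_n)-G(a)\|^2}.
\end{gather*}
By (Glip), these identities give \eqref{rel2} with $\kappa=1$. We conclude by Proposition~\ref{p:relax}.

(b) Let $u_1,u_2$ be the two solutions. If instead we are given one solution with non-vanishing gap, we restart it as a strict solution when the gap first reaches a small positive level, and call the result $u_1=u_2$. In both cases $g_{u_1}+\|u_1-u_2\|^2>0$ on a set of positive $\bP\otimes\dif t$ measure.

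Now let $\overline{f_n}$ denote a progressively measurable version of $\E[\frac12(f_1(t)+f_2(t))\,|\,\cF^B_t]$. This operation preserves closed convex sets. It commutes with Lebesgue and It\^o integration, because the increments of $B$ after time $s$ are independent of $\cF_s$. So the formulas in (a) define a relaxed solution for the filtration $(\cF^B_t)$. By the formula for $g$, its gap does not vanish identically. Proposition~\ref{p:relax} applies again.
\end{proof}

\section{Conservative solutions and non-uniqueness in law}

The main result of the paper is the following.

\begin{theorem}\label{t:main}
Let $d\ge2$ and suppose that \emph{(G2)} and \emph{(Glip)} hold.

\emph{(a)} For every $u_0\in H$ there is a probabilistically strong conservative solution to \eqref{euler}.

\emph{(b)} For every $u_0\in H$ there is a global, probabilistically strong, analytically weak solution such that almost surely, for all $0\le s\le t$,
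\[
\|u(t)\|^2\le\|u(s)\|^2+2\int_s^t\langle u,G(u)\,\dif B\rangle+\int_s^t\|G(u)\|^2\,\dif r .
\]

\emph{(c)} For every $u_0\in H$ exactly one of the following holds.
\begin{enumerate}
\item[(1)] On every stochastic basis there is only one dissipative solution starting from $u_0$. It is probabilistically strong, analytically weak, continuous in $H$, and satisfies \eqref{energy} for all $t$.
\item[(2)] There are uncountably many probabilistically strong conservative solutions starting from $u_0$ with pairwise different laws.
\end{enumerate}

\emph{(d)} There is a dense set $\mathcal W\subset H$ with the following property. For all $u_0\in\mathcal W$ and $T>0$ there are uncountably many probabilistically strong, analytically weak solutions with paths in $C([0,\infty);H)$ which satisfy \eqref{energy} for all $t\ge0$ and have pairwise different laws on $[0,T]$.
\end{theorem}

It is deduced from an approximation theorem, valid on any stochastic basis.

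\begin{theorem}\label{t:approx}
Let $u^*$ be a dissipative solution with bounded $z_0$, and let $\tau=\inf\{t:g_{u^*}(t)>0\}$. Consider the dissipative solutions $u$ with the same data such that almost surely
\begin{equation}\label{offtau}
u=u^*\ \text{on }[0,\tau],\qquad g_u(t)=0\ \text{ for all }t\ne\tau .
\end{equation}
They are analytically weak, and $u^*$ lies in their closure for $\dist$. If $\bP(\tau<T)>0$, they have uncountably many different laws on $[0,T]$.
\end{theorem}

\subsection{Construction by convex integration}
The next lemma turns almost the whole gap into kinetic energy, uniformly in time. The frequency that is needed does not depend on the solution.

\begin{lemma}\label{l:osc}
Let $T,K,\mu,\eps>0$, and let $I\subset I'\subset(0,T)$ be intervals with $I$ compact and $I'$ open. There is $N\in\mathbb N$ with the following property. For every strict solution $u$ with $z_0\le K$ there is a strict solution $u'$ with the same data such that, on the event that the margin of $u$ is at least $\mu$ on $[0,T]$, up to probability $\eps$,
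\begin{align*}
\|u'-u\|_{-1}+|z_{u'}-z_u|&\le\eps\quad\text{on }[0,T],\\
\|u'-u\|&\le\eps\quad\text{on }[0,T]\setminus I',\\
z_{u'}-\|\Pi_Nu'\|^2&\le\eps\quad\text{on }I .
\end{align*}
\end{lemma}

\begin{proof}
Write $z=z_u$, $M=M[u]$ and $v=u-M$, so that $\partial_tv=-\Pdiv R$. By \eqref{apriori} there is $K'>K$ with $\bP(\sup_{[0,T]}z\ge K')\le\eps/2$. We work on $[0,\rho]$, where
\[
\rho=T\wedge\inf\Big\{t:\ z(t)\ge K'\ \text{ or }\ \int_0^t1_{\{\cE(R)>z-\mu\}}\,\dif s>0\Big\}.
\]
Fix $\chi,\psi\in C_c^\infty(I';[0,1])$, whose supports are intervals, with $\psi=1$ on $I$ and $\chi=1$ near $\supp\psi$. Put $\mu'=\min(\mu,\eps)/2$.

\emph{Step 1: Mollification.} For $\ell<\inf\supp\chi$, let $f_\ell$ be the space-time mollification of $f$ at scale $\ell$, with a nonnegative smooth kernel that uses only past times. This preserves adaptedness. Put
\[
r_\ell=\sup_{[0,\rho]\cap\supp\chi}\big(\|M_\ell-M\|+|z_\ell-z|+\|v_\ell-v\|_{-1}\big).
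\]
Before $\rho$, the coefficient $G(u)$ stays in a fixed compact set. So by Kolmogorov's criterion and \eqref{compact}, the laws of $(M,z)(\cdot\wedge\rho)$ are tight in $C([0,T];H\times\mathbb R)$, uniformly in $u$. Also $\|v\|\le\sqrt{K'}+\|M\|$, and $v$ is Lipschitz in $H^{-d-1}$ with constant $CK'$. Hence $r_\ell\to0$ in probability as $\ell\to0$, uniformly in $u$. Define
\[
\tilde u=(1-\chi)u+\chi u_\ell,\qquad\tilde R=(1-\chi)R+\chi R_\ell,\qquad Q_0=\chi'\,\mathcal R(v-v_\ell).
\]
Here $v-v_\ell$ has mean zero, because the mean of $v$ is constant. By Jensen's inequality $R_\ell\ge u_\ell\otimes u_\ell$ and $\tilde R\ge\tilde u\otimes\tilde u$. Moreover,
\[
\partial_t\big(v+\chi(v_\ell-v)\big)=-\Pdiv(\tilde R+Q_0),\qquad\|Q_0\|_{L^1}\le Cr_\ell .
\]

\emph{Step 2: Oscillation.} On $[0,\rho]\cap\supp\chi$ consider
\[
A=R_\ell-u_\ell\otimes u_\ell+\tfrac1d\big(z_\ell-\cE(R_\ell)-\mu'\big)\Id .
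\]
Then $A\ge\frac{\mu}{2d}\Id$, $\cE(A)=z_\ell-\|u_\ell\|^2-\mu'$, and $\|A\|_{C^3}+\|u_\ell\|_{C^1}\le C_\ell$. Here and below $C_\ell$ is deterministic and independent of $u$. For $\nu\in(0,1)$ let $(w,Q)$ be given by Lemma~\ref{l:shear}, extended by zero outside $\supp\psi$. These processes are adapted. Put $\bar u=\tilde u+w$ and
\[
\bar R=\tilde R-\psi^2(R_\ell-u_\ell\otimes u_\ell)+w\otimes w+Q_0+Q+\big(|Q_0|+|Q|+2|u_\ell||w|\big)\Id .
\]
Since $(\tilde u,\tilde R)=(u_\ell,R_\ell)$ on $\supp\psi$, we have $\bar R\ge\bar u\otimes\bar u$. By \eqref{A1}, the error of Lemma~\ref{l:exact} is
\[
e=\chi(M_\ell-M)+M[u]-M[\bar u].
\]
Let $r=Cr_\ell+C_\ell\nu$, with sufficiently large constants. By \eqref{A2} we have $\|\bar u\|\le2\sqrt{K'+1}$ and $\|\bar u-u\|_{-1}\le r$. Furthermore,
\[
\cE(\bar R)\le(1-\psi^2)\cE(\tilde R)+\psi^2(z_\ell-\mu')+r\le z-\mu'+2r .
\]
Outside $I'$ we have $\bar u=u$. On $I$ we have $\bar u=u_\ell+w$, hence $\|\bar u\|^2\ge z-\mu'-r$, and $\|\bar u\|_{H^1}$ is bounded by a deterministic constant depending on $\ell$ and $\nu$ but not on $u$.

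\emph{Step 3: Conclusion.} Take $\delta$ from Lemma~\ref{l:exact}(b), with $\mu'/4$ in place of $\mu$ and with a tolerance that is small in terms of $\eps$ and $K'$. Choose $\ell$ and then $\nu$ small. By Lemma~\ref{l:cont}, the event $\Omega_0$ of Lemma~\ref{l:exact} then contains $\{\rho=T\}$ up to probability $\eps/4$. Finally choose $N$ so that $\|(\Id-\Pi_N)\bar u\|^2\le\eps/8$ on $I$. None of these choices depends on $u$, and the solution given by Lemma~\ref{l:exact}(b) has the required properties.
\end{proof}

\begin{proposition}\label{p:key}
For every $\eps\in(0,1)$ there is $N(\eps)\in\mathbb N$ with the following property. Let $u$ be a dissipative solution with $z_0\le1/\eps$, and let $\sigma$ be a stopping time with $g_u(\sigma)\ge\eps$ on $\{\sigma<\infty\}$. Then there is a dissipative solution $u'$ with the same data and with $u'=u$ on $[0,\sigma]$ such that, with probability at least $1-\eps$,
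\begin{align*}
\|u'-u\|_{-1}+|z_{u'}-z_u|&\le\eps\quad\text{on }[0,1/\eps],\\
0<g_{u'}\le z_{u'}-\|\Pi_{N(\eps)}u'\|^2&\le\eps\quad\text{on }[\sigma+\eps,1/\eps].
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{apriori} there is $K=K(\eps)$ with $\bP(\sup_{[0,1/\eps]}z_u>K)\le\eps/2$. We restart at $\sigma$ on $\{\sigma\le1/\eps,\ z_u(\sigma)\le K\}$ and leave $u$ unchanged elsewhere. First apply Lemma~\ref{l:shadow} to $u(\sigma+\cdot)$ with $\kappa=0$, $\gamma=\eps$, $T=1+1/\eps$ and a small tolerance. By Lemma~\ref{l:cont} and \eqref{apriori}, this also changes $z_u$ as little as we wish in probability. The new solution is strict, and with high probability its margin is at least some $\mu=\mu(\eps)$ on $[0,T]$. Now apply Lemma~\ref{l:osc} to it with $I=[\eps,1/\eps]$ and tolerance $\eps/4$.
\end{proof}

The following category argument goes back to \cite{DS10}, and to \cite{BFH,HZZ} for adapted processes.

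\begin{proof}[Proof of Theorem~\ref{t:approx}]
Let $X_0$ be the set of dissipative solutions $u$ with the given data such that almost surely $u=u^*$ on $[0,\tau]$ and $\inf\{t:g_u(t)>0\}=\tau$. It contains $u^*$. By Lemma~\ref{l:closed}, its closure $X$ is a complete metric space of dissipative solutions. All of them agree with $u^*$ on $[0,\tau]$. Put
\[
O_k=\big\{u\in X:\ \bP\big(g_u(t)\ge1/k\text{ for some }t\in[\tau+1/k,k]\big)<1/k\big\}.
\]

Let $u_n\to u$ in $X$. Along a subsequence, $(u_n,z_{u_n})\to(u,z_u)$ in $H^{-1}\times\mathbb R$, locally uniformly and almost surely. Then $\limsup g_{u_n}(t_n)\le g_u(t)$ whenever $t_n\to t$. By Fatou's lemma, $X\setminus O_k$ is closed.

Let $u\in X_0$. The stopping times $\sigma_\eps=\inf\{t:g_u(t)\ge\eps\}$ decrease to $\tau$ as $\eps\to0$. Let $u_\eps$ be the solution given by Proposition~\ref{p:key} for $\sigma_\eps$. It belongs to $X_0$, because it agrees with $u$ on $[0,\sigma_\eps]$ and $g_u(\sigma_\eps)>0$ when $\sigma_\eps<\infty$. Moreover $u_\eps\to u$, and $u_\eps\in O_k$ for small $\eps$. So each $O_k$ is open and dense. By Baire's theorem $\bigcap_kO_k$ is dense in $X$. Its elements satisfy \eqref{offtau} and are therefore analytically weak.

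Suppose now that $\bP(\tau<T)>0$. The identity
\begin{equation}\label{meangap}
\E g_u(t)=\E z_0+\int_0^t\E\|G(u(s))\|^2\,\dif s-\E\|u(t)\|^2
\end{equation}
shows that $\E\int_0^Tg_u\,\dif t$ depends only on the law of $u$ on $[0,T]$. This quantity vanishes on $\bigcap_kO_k$. It is positive for $u_\eps$ when $\eps$ is small, hence on a dense subset of $X$. So for each $v\in\bigcap_kO_k$, the closed set of all $u\in X$ that have the same law on $[0,T]$ as $v$ is nowhere dense. Countably many such sets cannot cover $\bigcap_kO_k$.
\end{proof}

\subsection{Wild initial data}
As in \cite[Section 5]{DS10}, we add oscillations on shrinking neighbourhoods of $t=0$.

\begin{lemma}\label{l:wild}
Let $\mathcal W$ be the set of $u_0\in H$ that have a probabilistically strong dissipative solution with $z_0=\|u_0\|^2$ and $\inf\{t:g_u(t)>0\}=0$ almost surely. Then $\mathcal W$ is dense in $H$.
\end{lemma}

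\begin{proof}
Fix $x\in H$, $z_0>\|x\|^2$ and $h\in(0,1)$. We work on $[-h,\infty)$ with the filtration $(\cF^B_{t\vee0})$ and with $G$ replaced by $1_{\{t\ge0\}}G$. This factor has no effect on the proofs of Lemmas~\ref{l:cont}, \ref{l:closed}, \ref{l:exact} and \ref{l:osc}. Up to time $0$, every solution with data $(x,z_0)$ at time $-h$ is deterministic and has $z_u=z_0$.

Let $t_n=2^{-n}h$. We construct strict solutions $u_n$ with these data, and numbers $c_n>0$, $N_n\in\mathbb N$, such that
\begin{equation}\label{wild}
\bP\big(g_{u_n}(t_j)>c_j\big)>1-2^{-j}\quad(j\le n),\qquad z_0-\|\Pi_{N_j}u_n(0)\|^2<2^{-j}\quad(j<n).
\end{equation}
Take $u_1$ from Lemma~\ref{l:exact}(a). Whenever $u_n$ is known, a suitable $c_n$ exists by strictness. Then apply Lemma~\ref{l:osc} to $u_n$ on $[-h,n]$, with $I=\{0\}$, $I'=(-t_n,t_n)$ and a tolerance $\eps_n<2^{-n}$. Choose $\mu$ so that the margin of $u_n$ is at least $\mu$ on $[-h,n]$ with probability at least $1-\eps_n$. This gives $u_{n+1}$ and $N_n$. Since $t_1,\dots,t_n\notin I'$, the strict inequalities \eqref{wild} persist if $\eps_n$ is small.

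By Lemma~\ref{l:closed}, $u_n$ converges to a dissipative solution $u$. From \eqref{wild} we get $\|u(0)\|^2=z_0$ and, by upper semicontinuity, $\bP(g_u(t_j)\ge c_j)\ge1-2^{-j}$ for all $j$. Hence $u(0)\in\mathcal W$. Finally, the equation gives $\|u(0)-x\|_{H^{-d-1}}\le Cz_0h$. So as $h\to0$ we have $u(0)\to x$ weakly and $\|u(0)-x\|^2\to z_0-\|x\|^2$. The last number can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use the filtration $(\cF^B_t)$. Part (a) follows from Theorems~\ref{t:strong}(a) and \ref{t:approx}. For (d), apply Theorem~\ref{t:approx} to the solution in the definition of $\mathcal W$. There $\tau=0$ and $g_u(0)=0$, so \eqref{offtau} means that $g_u$ vanishes identically.

In (c), the alternatives exclude each other. Suppose that on every basis the dissipative solution is unique and has vanishing gap. Then it equals the probabilistically strong solution given by Theorem~\ref{t:strong}(a), and (1) holds. Otherwise, Theorems~\ref{t:strong}(b) and \ref{t:approx} give (2).

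For (b) we use an exhaustion argument in the manner of \cite{BB}. Call $(u,\tau)$ \emph{good} if $u$ is an analytically weak solution from $u_0$ up to the stopping time $\tau\le\infty$, and $\|u\|^2-Z[u]$ is non-increasing on $[0,\tau]\cap[0,\infty)$. The pair with $\tau=0$ is good.

Every good pair has a good extension $(u',\tau')$ with $\tau'>\tau$ on $\{\tau<\infty\}$. Indeed, split this event into $\cF^B_\tau$-measurable sets on which $\|u(\tau)\|$ is bounded. On each of them restart with data $(u(\tau),\|u(\tau)\|^2)$, using Theorems~\ref{t:strong}(a) and \ref{t:approx}. The new gap vanishes at $\tau$ and is positive at no more than one time. Let $\tau'$ be that time, or $\infty$ if there is none.

Every sequence $(u_n,\tau_n)$ of successive good extensions has a good limit with $\tau=\lim\tau_n$. Indeed, on $\{\tau<\infty\}$ the solution is bounded before $\tau$ by \eqref{apriori}. By the equation it has a weak limit at $\tau$, and monotonicity persists by lower semicontinuity of the norm.

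Now choose $(u_{n+1},\tau_{n+1})$ so that $\E e^{-\tau_{n+1}}$ is within $1/n$ of the infimum over all good extensions of $(u_n,\tau_n)$. Then no good extension of the limit $(u,\tau)$ can decrease $\E e^{-\tau}$. Hence $\tau=\infty$ almost surely.
\end{proof}

\section{Analytically weak strong Markov solutions}

\subsection{Selection of strong Markov processes}
Let $d=3$, so that we can quote the selection theorem of \cite{HZZ}. The state space $\mathbb X$ consists of the triples $\mathbf x=(u_0,y_0,z_0)$, where $u_0\in H$, $\|u_0\|^2\le z_0$, and $y_0$ is a positive semidefinite matrix-valued measure. Let $\mathscr C(\mathbf x)$ be the set of dissipative martingale solutions of \cite[Definition 3.1]{HZZ} starting from $\mathbf x$. By the martingale representation theorem \cite{DPZ}, used as in \cite[Theorem 4.3]{HZZ}, these are exactly the laws of $(u,\,y_0+\int_0^\cdot R\,\dif s,\,z_u)$, where $(u,R)$ is a dissipative solution with data $(u_0,z_0)$ on some stochastic basis.

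A measurable family $P_{\mathbf x}\in\mathscr C(\mathbf x)$, $\mathbf x\in\mathbb X$, is a \emph{strong Markov selection} if the following holds for every $\mathbf x$ and every finite stopping time $\sigma$ of the canonical filtration. Under $P_{\mathbf x}$, the conditional law of the path $\omega(\sigma+\cdot)$ given the past up to $\sigma$ is $P_{\omega(\sigma)}$. We use the following result.

\begin{theorem}[{\cite[Theorem 6.7 and Section 6.2]{HZZ}}]\label{t:HZZ}
Let $\lambda>0$ and let $\Psi:H^{-3}\times\mathbb R\to\mathbb R$ be bounded and continuous. There is a strong Markov selection such that each $P_{\mathbf x}$ minimizes $\E^P\int_0^\infty e^{-\lambda t}\Psi(u(t),z(t))\,\dif t$ over $P\in\mathscr C(\mathbf x)$.
\end{theorem}

Nothing in this statement prevents the selected solutions from being measure-valued. We show that a suitable choice of $\Psi$ does.

\begin{theorem}\label{t:markov}
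Let $d=3$ and suppose that \emph{(G2)} and \emph{(Glip)} hold. There is a strong Markov selection such that for every $\mathbf x\in\mathbb X$, $P_{\mathbf x}$-almost surely,
\[
R(t)=u(t)\otimes u(t)\quad\text{and}\quad\|u(t)\|^2=z(t)\qquad\text{for a.e. }t\ge0 .
\]
For every $u_0\in\mathcal W$ there are two such selections which, started from $(u_0,0,\|u_0\|^2)$, give different laws to $u$.
\end{theorem}

\subsection{A variational principle}
Let $N_0=1$. Choose successively $\eps_k\in(0,1)$ and $N_k$ with
\begin{equation}\label{Nk}
\eps_k^{1/2}+N_{k-1}\eps_k\le\frac1{(k+1)!},\qquad N_k=\max\{N(\eps_k),N_{k-1}+1\},
\end{equation}
where $N(\cdot)$ comes from Proposition~\ref{p:key}. Define
\[
\Phi_k(x,z)=1\wedge\big(\sqrt{z^+}-\|\Pi_{N_k}x\|\big)^+,\qquad\Phi=\sum_{k\ge1}\frac{\Phi_k}{k!}.
\]
Then $0\le\Phi\le2$, and $\Phi$ is continuous on $H^{-3}\times\mathbb R$.

\begin{proposition}\label{p:var}
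Let $\lambda,\eta>0$, and let $F(x)$ be a bounded Lipschitz function of finitely many Fourier coefficients of $x$. Suppose that $u$ minimizes
\[
\mathcal J(u)=\E\int_0^\infty\lambda e^{-\lambda t}\big(F(u)+\eta\,\Phi(u,z_u)\big)\,\dif t
\]
among the dissipative solutions on its basis with the same deterministic data. Then almost surely $g_u(t)=0$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
The numbers $\mathcal I_k(u)=\E\int_0^\infty\lambda e^{-\lambda t}\Phi_k(u,z_u)\,\dif t\in[0,1]$ decrease to
\[
2\alpha:=\E\int_0^\infty\lambda e^{-\lambda t}\big(1\wedge(\sqrt{z_u}-\|u\|)\big)\,\dif t .
\]
Suppose that $\alpha>0$, and let $\sigma=\inf\{t:g_u(t)\ge\alpha^2\}$. For large $k$, Proposition~\ref{p:key} applies with $\eps=\eps_k$ and gives a competitor $u_k$. We compare the terms of $\mathcal J$ as $k\to\infty$.

For $j<k$ we have $|\Phi_j(x,z)-\Phi_j(x',z')|\le|z-z'|^{1/2}+CN_{k-1}\|x-x'\|_{-1}$. So by \eqref{Nk},
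\[
|\mathcal I_j(u_k)-\mathcal I_j(u)|\le\frac C{(k+1)!}+\eps_k+e^{-\lambda/\eps_k}=O\Big(\frac1{(k+1)!}\Big),
\]
uniformly in $j<k$. The term containing $F$ obeys a bound of the same order. The terms with $j>k$ contribute at most $\eta\sum_{j>k}1/j!=O(1/(k+1)!)$.

For $j=k$ we use $\sqrt z-\sqrt y\le\sqrt{z-y}$ for $0\le y\le z$. Since $u_k=u$ on $[0,\sigma]$,
\[
\mathcal I_k(u_k)\le\E\int_0^\sigma\lambda e^{-\lambda t}\Phi_k(u,z_u)\,\dif t+\lambda\eps_k+\eps_k^{1/2}+\eps_k+e^{-\lambda/\eps_k}\le\alpha+o(1).
\]
The last step is dominated convergence, as $\sqrt{z_u}-\|u\|<\alpha$ before $\sigma$. Since $\mathcal I_k(u)\ge2\alpha$, we obtain
\[
\mathcal J(u_k)-\mathcal J(u)\le-\frac{\eta\alpha-o(1)}{k!}<0
\]
for large $k$. This contradicts minimality, so $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:markov}]
Apply Theorem~\ref{t:HZZ} with $\Psi=F+\eta\Phi$, and realize $P_{\mathbf x}$ on a stochastic basis. Every competitor on that basis has its law in $\mathscr C(\mathbf x)$. So Proposition~\ref{p:var} gives the first assertion, for any choice of $F$, $\eta$ and $\lambda$.

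Let $u_0\in\mathcal W$. The proof of Theorem~\ref{t:approx} gives a conservative solution $u_1$ and a dissipative solution $u_2$ with $\E\int_0^1g_{u_2}\,\dif t>0$, both starting from $u_0$. By \eqref{meangap}, the laws of $u_1(t)$ and $u_2(t)$ differ for some $t$. Hence there is $F$ as in Proposition~\ref{p:var} for which the continuous functions $t\mapsto\E F(u_i(t))$ differ. By uniqueness of the Laplace transform, there is $\lambda>0$ for which the numbers $j_i=\E\int_0^\infty\lambda e^{-\lambda t}F(u_i)\,\dif t$ differ.

Take $4\eta<|j_1-j_2|$ and consider the selections for $\Psi=F+\eta\Phi$ and $\Psi=-F+\eta\Phi$, started from $(u_0,0,\|u_0\|^2)$. The expectation of $\int_0^\infty\lambda e^{-\lambda t}F(u)\,\dif t$ is at most $\min(j_1,j_2)+2\eta$ under the first, and at least $\max(j_1,j_2)-2\eta$ under the second. So the two laws of $u$ differ.
\end{proof}

\appendix
\section{Concentrated shear flows}

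The following deterministic lemma combines known ideas. These are Nash's decomposition of positive definite matrices \cite{Na}, its use with stationary flows by Daneri and Sz\'ekelyhidi \cite{DaS}, and the concentration of the building blocks as in \cite{MS,CL}.

\begin{lemma}\label{l:shear}
Let $\psi\in C_c^\infty(\mathbb R;[0,1])$, $\Lambda\ge1$ and $\nu>0$. There is $\Lambda'$ with the following property. Let $I$ be an interval, and let $A$ be a smooth symmetric matrix field on $I\times\T^d$ with $A\ge\Lambda^{-1}\Id$ and $\|A\|_{C^3}\le\Lambda$. Then there are a smooth vector field $w$ and a smooth symmetric matrix field $Q$, both vanishing for $t\notin\supp\psi$, such that
\begin{equation}\label{A1}
\Div w=0,\qquad\partial_tw+\Div(w\otimes w-\psi^2A+Q)=0,
\end{equation}
and for all $t\in I$
\begin{equation}\label{A2}
\|w\|_{L^1}+\|w\|_{-1}+\|Q\|_{L^1}+\big|\|w\|^2-\psi^2\cE(A)\big|\le\nu,\qquad\|w\|_{H^1}\le\Lambda' .
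\end{equation}
Moreover, $(w,Q)(t)$ is a fixed Borel function of $(t,A(t),\partial_tA(t))$.
\end{lemma}

\begin{proof}
Fix a basis of the symmetric matrices made of matrices $\xi\otimes\xi$ with $\xi\in\Z^d$. Given $A_0>0$, choose a rational $A_1>0$ such that $A_0-A_1$ has positive coordinates in this basis. The same then holds for $A-A_1$ with $A$ near $A_0$. By Gaussian elimination, $A_1$ is itself a positive combination of matrices $\xi\otimes\xi$ with $\xi\in\Z^d$. We patch these local representations with a smooth partition of unity of the form $\sum_i\chi_i^2=1$. This gives $\xi_1,\dots,\xi_n\in\Z^d\setminus\{0\}$ and smooth functions $\gamma_j$ with
\[
A=\sum_{j=1}^n\gamma_j(A)^2\,\xi_j\otimes\xi_j\qquad\text{whenever }A\ge\Lambda^{-1}\Id,\ |A|\le\Lambda .
\]

Put $a_j=\psi\,\gamma_j(A)$, and choose $k_j\in\Z^d\setminus\{0\}$ orthogonal to $\xi_j$. Take $f\in C^\infty(\T)$ such that $\phi=f'$ has $\|\phi\|_{L^2}=1$ and small $L^1$ norm. For $\lambda\in\mathbb N$ let $\phi_j(x)=\phi(\lambda^jk_j\cdot x)$ and
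\[
w=\sum_j\Div\Big(a_j\,f(\lambda^jk_j\cdot x)\,\frac{\xi_j\otimes k_j-k_j\otimes\xi_j}{\lambda^j|k_j|^2}\Big)=\sum_ja_j\phi_j\xi_j+O(\lambda^{-1}).
\]
Here and below $O(\lambda^{-1})$ may depend on $f$, while $C$ does not; neither depends on $A$ or $t$. By antisymmetry, $\Div w=0$. Also $\|w\|_{-1}+\|\partial_tw\|_{-1}=O(\lambda^{-1})$ and $\|w\|_{L^1}\le C\|\phi\|_{L^1}+O(\lambda^{-1})$. Write
\[
w\otimes w-\psi^2A=Q_1+Q_2,\qquad Q_1=\sum_ja_j^2(\phi_j^2-1)\,\xi_j\otimes\xi_j .
\]
Since $\xi_j\cdot k_j=0$, we have $\Div Q_1=\sum_j(\phi_j^2-1)(\xi_j\cdot\nabla a_j^2)\,\xi_j$. As $\phi^2-1$ has mean zero, an integration by parts gives $\|\Div Q_1\|_{-1}+|\cE(Q_1)|=O(\lambda^{-1})$. Next,
\[
\|Q_2\|_{L^1}\le C\sum_{i\ne j}\|\phi_i\phi_j\|_{L^1}+O(\lambda^{-1}).
\]
For $i\ne j$ we have $\|\phi_i\phi_j\|_{L^1}\to\|\phi\|_{L^1}^2$ as $\lambda\to\infty$, as one sees by approximating $|\phi|$ uniformly by trigonometric polynomials. Now
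\[
Q=-Q_2-\mathcal R(\partial_tw+\Div Q_1)
\]
satisfies \eqref{A1}. Choosing first $\|\phi\|_{L^1}$ small and then $\lambda$ large gives \eqref{A2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} V. Armegioiu, A converse to the relative energy inequality for incompressible Euler flows, arXiv:2612.45491.

\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a, On solvability and ill-posedness of the compressible Euler system subject to stochastic forces, \emph{Anal. PDE} 13 (2020).

\bibitem{BM} D. Breit, T. C. Moyo, Dissipative solutions to the stochastic Euler equations, \emph{J. Math. Fluid Mech.} 23 (2021).

\bibitem{BB} H. Br\'ezis, F. E. Browder, A general principle on ordered sets in nonlinear functional analysis, \emph{Adv. Math.} 21 (1976).

\bibitem{CZ} G. Chen, W. Zhong, Dissipative weak solutions to the three-dimensional stochastic Euler equations, arXiv:2610.36819.

\bibitem{CL} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, \emph{Invent. Math.} 229 (2022).

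\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{DaS} S. Daneri, L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{DS09} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009).

\bibitem{DS10} C. De Lellis, L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{DW} J. Demmel, E. Wiedemann, Global existence of admissible weak solutions for the incompressible Euler equations, arXiv:2612.15427.

\bibitem{GL} B. Gess, R. Lasarzik, Probabilistically strong solutions to stochastic Euler equations, arXiv:2601.22073.

\bibitem{GHV} N. Glatt-Holtz, V. Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, \emph{Ann. Probab.} 42 (2014).

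\bibitem{HZZ} M. Hofmanov\'a, R. Zhu, X. Zhu, On ill- and well-posedness of dissipative martingale solutions to stochastic 3D Euler equations, \emph{Comm. Pure Appl. Math.} 75 (2022). Numbering refers to arXiv:2009.09552.

\bibitem{Kr} N. V. Krylov, The selection of a Markov process from a Markov system of processes, and the construction of quasidiffusion processes, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973).

\bibitem{LLZ} H. L\"u, L. L\"u, R. Zhu, A proof of Onsager's conjecture for the stochastic 3D Euler equations, arXiv:2505.06915.

\bibitem{MS} S. Modena, L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018).

\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).

\bibitem{PT} U. Pappalettera, F. Triggiano, Dissipative solutions to randomly forced 3D Euler equations, arXiv:2511.21616.

\bibitem{SW} L. Sz\'ekelyhidi Jr., E. Wiedemann, Young measures generated by ideal incompressible fluid flows, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

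\end{thebibliography}

\end{document}
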